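\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maindefinition}[theorem]{Main Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Hc}{H_{\cont}}
\newcommand{\RA}{\mathrm{RA}}
\newcommand{\wRA}{\mathrm{wRA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\ccc}{\mathrm{ccc}}
\newcommand{\cclosed}{\textup{countably closed}}
\newcommand{\poss}{\lozenge}

\title{Resurrection axioms by bookkeeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
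We give a short proof of the theorem of Hamkins and Johnstone that the resurrection axioms are equiconsistent with an uplifting cardinal. One bookkeeping iteration serves for all the forcing classes, and it needs no Menas or Laver function, no lottery sums and no class forcing.
\end{abstract}

\maketitle

\section{Introduction}

The oldest way to obtain a forcing axiom is to list the things that might be forced and then to force them one at a time. Martin's axiom is obtained in this way \cite{ST}, and so is the maximality principle \cite{SV,Ham}. The resurrection axioms appear to need something more delicate, since they ask that one structure be fully elementary in another. We shall show that a list is enough.

The reason can already be seen in Robinson's infinite forcing \cite{Rob}. Given a class of structures, say that a member $\mathcal M$ \emph{forces} $\neg\varphi(a)$ when no extension of $\mathcal M$ in the class forces $\varphi(a)$, and treat atomic formulas, conjunctions and existential quantifiers as in the definition of truth. Call $\mathcal M$ \emph{generic} if it forces exactly the assertions that are true in it.

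\begin{fact}[Robinson]\label{F.Robinson}
If $\mathcal M\subseteq\mathcal N$ are both generic, then $\mathcal M\prec\mathcal N$.
\end{fact}

\begin{proof}
By induction on formulas, what is forced in a structure is forced in its extensions. So a truth of $\mathcal M$ is forced in $\mathcal M$, hence forced in $\mathcal N$, hence true in $\mathcal N$.
\end{proof}

It does not matter here how the two structures were built. This suggests the idea behind our proof: \textbf{to resurrect a model built by a generic iteration, build another one from scratch}. The two iterations need have nothing to do with each other.

Let us recall the notions involved. We write $\cont$ for $2^\omega$ and $\Hc$ for the collection of sets of hereditary size less than $\cont$. A superscript indicates the model in which such a term is computed.

\begin{maindefinition}[Hamkins and Johnstone \cite{HJ}]
Suppose that $\Gamma$ is a definable class of posets, reinterpreted by its definition in each forcing extension.
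\begin{enumerate}
\item The \emph{weak resurrection axiom} $\wRA(\Gamma)$ holds if each $\Q\in\Gamma$ has a $\Q$-name $\dot\R$ for a poset such that $\Hc^V\prec\Hc^{V[g*h]}$ for all $V$-generic $g*h\subseteq\Q*\dot\R$.
\item The \emph{resurrection axiom} $\RA(\Gamma)$ holds if, in addition, $\dot\R$ can be chosen so that $\Q$ forces $\dot\R\in\Gamma$.
\item A cardinal $\kappa$ is \emph{uplifting} if it is inaccessible and $V_\kappa\prec V_\gamma$ for arbitrarily large inaccessible $\gamma$.
\end{enumerate}
\end{maindefinition}

Hamkins and Johnstone proved that many of these axioms have exactly the strength of an uplifting cardinal; their result is theorem~\ref{T.Main} below. To force $\RA(\Gamma)$, they design an iteration of length $\kappa$ whose counterpart in a suitable $V_\gamma$ can use any prescribed poset at stage $\kappa$. They then lift $V_\kappa\prec V_\gamma$ through the two iterations, regarded as class forcing. The prescribed poset is anticipated by a Menas function and lottery sums or, for c.c.c.\ forcing, by a Laver function obtained in $L$. Audrito and Viale \cite{AV} extend the Menas function method to iterated resurrection axioms. Minden \cite[theorem~4.2.12]{Min17}, \cite{Min21} anticipates the poset by iterating least counterexamples instead, and keeps the lifting argument.

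Our proof omits both the anticipation and the lifting through class forcing. In their place are a bookkeeping list and two short inductions on formulas, which are the same for every class, including c.c.c. Like the earlier proofs, it relies on the classical preservation theorems for iterated forcing, stated in fact~\ref{F.Iteration}. No result of \cite{HJ} is assumed.

The ingredients have their own history. The translation in definition~\ref{D.Translation} is Robinson's forcing relation for forcing extensions, a setting to which Venturi \cite{Ven} has already adapted it. The iteration is essentially that of Stavi and V\"a\"an\"anen \cite{SV} and Hamkins \cite{Ham} for the maximality principle; see also Minden's local maximality principle \cite{Min21}. What we add is the observation that this iteration, run up to an uplifting cardinal, forces resurrection for the reason given in fact~\ref{F.Robinson}. The lower bound follows \cite{HJ}, except that a remark about dominating reals replaces the detour through Martin's axiom.

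\section{Resurrection axioms and the regularity of the continuum}

The lower bound rests on the fact that resurrection can make the continuum large while keeping it regular.

\begin{theorem}\label{T.Regular}
Assume $\RA(\all)$, or $\RA(\ccc)$, or $\wRA(\cclosed)+\neg\CH$. Then $\cont$ is regular, and for every cardinal $\theta>\cont$ there is a forcing extension $W$ such that $\Hc\prec\Hc^W$, the cardinal $\cont^W$ is regular in $W$, and $\cont^W\geq\theta$.
\end{theorem}

\begin{proof}
Let $\delta=\omega$ under the first hypothesis and $\delta=\omega_1$ under the third, so that $\delta<\cont$. Apply the axiom to the collapse $\mathrm{Coll}(\delta,\theta)$, obtaining $W$ with $\Hc\prec\Hc^W$. Each $x\in\Hc$ has an injection into $\delta$ in $W$, and this injection lies in $\Hc^W$. By elementarity, $\Hc$ satisfies ``every set injects into $\delta$,'' and hence so does $\Hc^W$. Thus in both $V$ and $W$ the continuum is the least cardinal above $\delta$, and is regular. Since $\theta$ injects into $\delta$ in $W$, we have $\cont^W>\theta$.

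Under $\RA(\ccc)$, apply the axiom to the forcing that adds $\theta$ Cohen reals and then a Hechler real. The resulting $W$ is a c.c.c.\ extension, so $\cont^W\geq\theta$. Each $F\subseteq\omega^\omega$ in $\Hc$ is bounded in $\Hc^W$ under eventual domination, by the Hechler real. By elementarity, $\Hc$ satisfies ``every set of functions from $\omega$ to $\omega$ is bounded,'' and hence so does $\Hc^W$. Thus in both $V$ and $W$, any fewer than continuum many functions are bounded. This makes the continuum regular. For otherwise $\omega^\omega$ would be a union of fewer than continuum many bounded sets, and a bound for their bounds would bound all of $\omega^\omega$.
\end{proof}

\section{Generic iterations}\label{S.Generic}

In this section $\Gamma$ is one of the following classes of posets:
\begin{center}
all,\quad c.c.c.,\quad semi-proper,\quad proper,\quad $\alpha$-proper,\quad axiom-A.
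\end{center}
Here $\alpha$ is a fixed countable ordinal, which may occur as a parameter in formulas. Ishiu \cite{Ish} proved that a poset is forcing equivalent to an axiom-A poset if and only if it is $\beta$-proper for every countable $\beta$. Since the resurrection axioms depend on $\Gamma$ only up to forcing equivalence, we take this condition as the definition of the last class.

Each of these classes contains the c.c.c.\ posets and is closed under forcing equivalence, two-step iteration and restriction below a condition. Each is also \emph{local}: if $\lambda$ is inaccessible and $\Q\in V_\lambda$, then $\Q\in\Gamma$ just in case $V_\lambda\models\Q\in\Gamma$. These standard properties and the following standard theorems can be found in \cite[chapters~16, 31, 37]{Jech} and \cite[chapters~II, III, V, X]{She}. Note that the last class is preserved because each $\beta$-proper class is.

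\begin{fact}\label{F.Iteration}
Suppose that $\lambda$ is inaccessible and $\langle\P_\xi,\dot\Q_\xi\mid\xi<\lambda\rangle$ is an iteration in which each $\dot\Q_\xi$ lies in $V_\lambda$ and is forced to be in $\Gamma$. Use finite support for the classes all and c.c.c., and countable support for proper, $\alpha$-proper and axiom-A. For semi-proper, use revised countable support and assume that $\P_{\xi+1}$ forces $|\P_\xi|\leq\omega_1$. Then:
\begin{enumerate}
\item The posets $\P_\xi$ for $\xi<\lambda$ lie in $V_\lambda$, and $\P_\lambda$ is their direct limit and is $\lambda$-c.c.
\item For $\xi\leq\zeta\leq\lambda$, the quotient $\P_\zeta/\dot G_\xi$ is forced by $\P_\xi$ to be in $\Gamma$. In particular, $\P_\lambda\in\Gamma$.
\end{enumerate}
\end{fact}

Let $\poss\psi(a)$ abbreviate the first-order assertion that some poset in $\Gamma$ forces $\psi(\check a)$, where $a$ is a finite tuple. Trivial forcing shows that $\psi$ implies $\poss\psi$, and two-step iteration shows that $\poss\poss\psi$ implies $\poss\psi$. We take $\neg$, $\wedge$ and $\exists$ as the primitive logical symbols.

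\begin{definition}\label{D.Translation}
The translation $\varphi^*$ of a formula $\varphi$ of set theory is $\varphi$ itself when $\varphi$ is atomic, and otherwise is given by
\[
(\varphi\wedge\psi)^*=\varphi^*\wedge\psi^*,\qquad
(\exists x\,\varphi)^*=\exists x\,\varphi^*,\qquad
(\neg\varphi)^*=\neg\poss\varphi^*.
\]
\end{definition}

If $M$ is a transitive model of $\ZFC$, then a \emph{$\Gamma$-extension} of $M$ is a model $M[g]$, where $g$ is $M$-generic for a poset in $\Gamma^M$.

\begin{lemma}[Persistence]\label{L.Persistence}
If $M\models\varphi^*(a)$, then every $\Gamma$-extension of $M$ satisfies $\varphi^*(a)$.
\end{lemma}

\begin{proof}
We use induction on $\varphi$, and only negation needs comment. Suppose that a $\Gamma$-extension $M[g]$ satisfies $\poss\varphi^*(a)$. Restricting to a condition in $g$ that forces this, we see that $M\models\poss\poss\varphi^*(a)$, and so $M\models\poss\varphi^*(a)$. Thus $\neg\poss\varphi^*(a)$ passes from $M$ to $M[g]$.
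\end{proof}

We now force every translated assertion that we can. The next theorem says that truth in the resulting $\Hc$ is then determined at bounded stages. It needs only an inaccessible cardinal.

\begin{theorem}\label{T.Generic}
If $\lambda$ is inaccessible, then there is an iteration $\P=\P_\lambda$ as in fact~\ref{F.Iteration} such that for every $V$-generic $G\subseteq\P$:
\begin{enumerate}
\item $\cont^{V[G]}=\lambda$ and $\Hc^{V[G]}=\bigcup_{\xi<\lambda}V_\lambda[G_\xi]$.
\item For every formula $\varphi$ and tuple $a$ from $\Hc^{V[G]}$,
\[
\Hc^{V[G]}\models\varphi(a)\quad\Longleftrightarrow\quad
V_\lambda[G_\xi]\models\varphi^*(a)\text{ for some }\xi<\lambda.
\]
\end{enumerate}
Here $G_\xi$ is the induced filter on $\P_\xi$, and it is part of the right-hand side that $a\in V_\lambda[G_\xi]$.
\end{theorem}

\begin{proof}
List in order type $\lambda$ all triples $(\varphi,\eta,\tau)$ with $\varphi$ a formula, $\eta<\lambda$ and $\tau\in V_\lambda$, so that each occurs unboundedly often. We describe the forcing at stage $\xi$, working in $V[G_\xi]$. There $\lambda$ is still inaccessible, and $M_\xi=V_\lambda[G_\xi]$ is the $V_\lambda$ of that model.

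Let $(\varphi,\eta,\tau)$ be entry $\xi$ of the list. If $\eta\leq\xi$ and $\tau$ is a $\P_\eta$-name whose value $a=\tau_{G_\eta}$ is a tuple with $M_\xi\models\poss\varphi^*(a)$, then force with a poset witnessing this in $M_\xi$. Next, in every case, add a Cohen real. For the semi-proper class, finish with the countably closed collapse of $|\P_\xi|$ to $\omega_1$. The stage $\xi$ forcing is in $\Gamma$ by locality, and by mixing it has a name in $V_\lambda$. So fact~\ref{F.Iteration} applies.

For (1), the $\lambda$-c.c.\ ensures that $\lambda$ remains regular. Every element of $H_\lambda^{V[G]}$ is coded by a bounded subset of $\lambda$. A nice name for such a set involves fewer than $\lambda$ conditions, and so is a $\P_\xi$-name for some $\xi<\lambda$. It follows that $H_\lambda^{V[G]}=\bigcup_{\xi<\lambda}M_\xi$. This union has size $\lambda$ and contains $\lambda$ distinct Cohen reals, so $\cont^{V[G]}=\lambda$.

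For (2), say that $\varphi^*(a)$ is \emph{attained} if it holds in some $M_\xi$. By fact~\ref{F.Iteration}(2) and locality, $M_\zeta$ is a $\Gamma$-extension of $M_\xi$ whenever $\xi\leq\zeta<\lambda$. So by lemma~\ref{L.Persistence}, an attained assertion holds from some stage onward. We claim that
\begin{equation}\tag{$\dagger$}
\text{exactly one of $\varphi^*(a)$ and $(\neg\varphi)^*(a)$ is attained.}
\end{equation}
If both were, then some $M_\xi$ would satisfy both $\varphi^*(a)$ and $\neg\poss\varphi^*(a)$, which is impossible. To see that one of them is, write $a=\tau_{G_\eta}$ for a $\P_\eta$-name $\tau\in V_\lambda$, and consider a stage $\xi\geq\eta$ at which $(\varphi,\eta,\tau)$ is listed. Either $M_\xi\models\neg\poss\varphi^*(a)$, so that $(\neg\varphi)^*(a)$ is attained, or we forced $\varphi^*(a)$ at this stage, and it persists to $M_{\xi+1}$.

It now follows by induction on $\varphi$ that $\Hc^{V[G]}\models\varphi(a)$ if and only if $\varphi^*(a)$ is attained. Atomic formulas are absolute. Conjunction is handled by passing to a stage at which both conjuncts hold, and negation is handled by~$(\dagger)$. Finally, by (1), the assertion $\exists x\,\varphi^*(x,a)$ is attained just in case $\varphi^*(b,a)$ is attained for some $b\in\Hc^{V[G]}$.
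\end{proof}

The construction refers to truth only in set-sized structures, so it takes place in $\ZFC$. The list is arbitrary, and the iteration need not be definable in $V_\lambda$.

\section{The consistency strength of the resurrection axioms}

We can now prove both directions of the equiconsistency, beginning with the lower bound.

\begin{theorem}\label{T.Lower}
Each of $\RA(\all)$, $\RA(\ccc)$ and $\wRA(\cclosed)+\neg\CH$ implies that the continuum of $V$ is an uplifting cardinal of $L$.
\end{theorem}

\begin{proof}
Let $\kappa=\cont$. Given a cardinal $\theta>\kappa$, take $W$ as in theorem~\ref{T.Regular} and let $\gamma=\cont^W\geq\theta$. Both $\kappa$ and $\gamma$ are regular and uncountable in $L$, and relativizing $\Hc\prec\Hc^W$ to the constructible sets gives $L_\kappa\prec L_\gamma$. If either were a successor cardinal in $L$, then one of these structures, and hence $L_\kappa$, would have an ordinal $\mu$ into which all its sets inject. But then $L_\gamma$ would have an injection of $\kappa$ into $\mu<\kappa$, a contradiction. Since the GCH holds in $L$, both cardinals are therefore inaccessible there, and $V_\kappa^L=L_\kappa\prec L_\gamma=V_\gamma^L$.
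\end{proof}

For the upper bound, we apply theorem~\ref{T.Generic} twice.

\begin{theorem}\label{T.Upper}
If $\kappa$ is uplifting and $\Gamma$ is one of the classes of section~\ref{S.Generic}, then some poset in $\Gamma$ forces $\RA(\Gamma)$ and $\cont=\kappa$.
\end{theorem}

\begin{proof}
Let $\P$ be given by theorem~\ref{T.Generic} for $\kappa$, and let $G\subseteq\P$ be $V$-generic, so that $\cont^{V[G]}=\kappa$. Suppose that $\Q\in\Gamma^{V[G]}$. Choose an inaccessible $\gamma>\kappa$ with $V_\kappa\prec V_\gamma$, large enough that $V_\gamma$ contains $\P$ and a name for $\Q$. Let $g\subseteq\Q$ be $V[G]$-generic. In $V[G][g]$ the cardinal $\gamma$ is still inaccessible, with rank initial segment $V_\gamma[G][g]$. Let $\R\in\Gamma^{V[G][g]}$ be given by theorem~\ref{T.Generic} for $\gamma$ in that model, and let $h\subseteq\R$ be $V[G][g]$-generic.

Suppose that $\Hc^{V[G]}\models\varphi(a)$. By the choice of $\P$, there is $\xi<\kappa$ with
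\[
V_\kappa[G_\xi]\models\varphi^*(a).
\]
Some $p\in G_\xi$ forces this over $V_\kappa$, for some name for $a$ in $V_\kappa$. Since $\P_\xi$ is an element of $V_\kappa$ and $V_\kappa\prec V_\gamma$, the same condition forces it over $V_\gamma$, and so
\[
V_\gamma[G_\xi]\models\varphi^*(a).
\]
By fact~\ref{F.Iteration}(2) and locality, each of the steps $V_\gamma[G_\xi]\subseteq V_\gamma[G]\subseteq V_\gamma[G][g]$ is a $\Gamma$-extension. Persistence therefore gives
\[
V_\gamma[G][g]\models\varphi^*(a).
\]
This is the stage $0$ model of the iteration $\R$, so $\Hc^{V[G][g][h]}\models\varphi(a)$ by the choice of $\R$. As $\varphi$ and $a$ were arbitrary, $\Hc^{V[G]}\prec\Hc^{V[G][g][h]}$. Since such an $\R$ exists for every $g$, the fullness of names provides the $\Q$-name $\dot\R$ required for $\RA(\Gamma)$ in $V[G]$.
\end{proof}

In particular, $\RA(\ccc)$ can be forced over any model with an uplifting cardinal, without the Laver function assumed for this purpose in \cite{HJ}. Putting the two directions together, we obtain the whole of the equiconsistency theorem.

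\begin{maintheorem}[Hamkins and Johnstone]\label{T.Main}
Over $\ZFC$, all of the following have the same consistency strength.
\begin{enumerate}
\item The existence of an uplifting cardinal.
\item $\RA(\all)$.
\item $\RA(\ccc)$.
\item $\RA(\Gamma)+\neg\CH$, where $\Gamma$ is any one of the classes semi-proper, proper, $\alpha$-proper for some countable $\alpha$, and axiom-A.
\item $\wRA(\Gamma)+\neg\CH$, where $\Gamma$ is any one of the same classes.
\item $\wRA(\cclosed)+\neg\CH$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
From an uplifting cardinal $\kappa$, theorem~\ref{T.Upper} gives forcing extensions satisfying (2), (3) and each instance of (4), with any prescribed countable $\alpha$. In case (4) the forcing preserves $\omega_1$, so $\CH$ fails because $\cont=\kappa$. Each instance of (4) implies the corresponding instance of (5), and this implies (6), since each of these classes contains the countably closed posets. Finally, by theorem~\ref{T.Lower}, each of (2), (3) and (6) implies that (1) holds in $L$.
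\end{proof}

\end{document}
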